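\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Comp}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Tame}{Tame}
\newcommand{\TSL}{\Tame(\SL_2)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[The square complex of $\TSL$]{A short proof that the square complex of $\TSL$ is $\CAT(0)$ and hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

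\begin{document}

\begin{abstract}
Bisi, Furter and Lamy attached a square complex to the tame automorphism group of the affine quadric $\SL_2(\C)$, and showed that it is $\CAT(0)$ and hyperbolic.
We give a short self-contained proof.
Simple connectedness comes from one peak reduction for the ordinary degree, with no prior theory of elementary reductions.
Hyperbolicity comes from the pigeonhole principle.
\end{abstract}

\maketitle

\section*{Introduction}

Much of what is known about polynomial automorphisms of the plane can be read from their action on a tree.
In dimension 3, a comparable picture is available for the group $\TSL$ of tame automorphisms of the quadric $x_1x_4-x_2x_3=1$, introduced by Lamy and V\'en\'ereau \cite{LV}.
Bisi, Furter and Lamy \cite{BFL} made this group act on a square complex $\Comp$, whose definition we recall in Section~\ref{sec:complex}, and proved the following.

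\begin{maintheorem}\label{thm:main}
With its piecewise Euclidean metric, $\Comp$ is a $\CAT(0)$ space and is Gromov hyperbolic.
\end{maintheorem}

From this they deduced the linearizability of finite subgroups and the Tits alternative; we do not revisit these applications.
The theorem also underlies the work of Martin on acylindrical hyperbolicity \cite{Ma} and of Dang on degree growth \cite{Da}.
Both quote it from \cite{BFL}, which contains the only proof known to us.

That proof begins with the reduction theorem of \cite{LV}, established by an induction on a degree with values in $\mathbb N^4$.
The reduction theorem is used to describe stabilizers and links.
A second induction, with four local homotopies, gives simple connectedness.
Finally, large flat grids are excluded by putting $4\times4$ grids in normal form and comparing overlapping ones.

Our proof is simpler in three ways.
\begin{enumerate}
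\item \emph{The reduction theorem is not needed.}
The local structure of $\Comp$ follows from a direct computation (Lemma~\ref{lem:column}).
We can therefore work with paths from the outset, and one minimization (Proposition~\ref{pro:increasing}) yields the existence of reductions, the connectedness of links and the simple connectedness.
\item \emph{There is one local homotopy, and the degree is the ordinary one.}
The homotopy is controlled by the identity \eqref{eq:modular}.
\item \emph{Large grids are excluded by counting.}
Each elementary move gets a label, which is constant along flat strips.
A $5\times7$ grid would contain six vertices competing for five labels.
\end{enumerate}

Several ingredients are borrowed.
Lemma~\ref{lem:parachute} is the lower bound of \cite[\S3]{LV}, transposed to the ordinary degree.
It is a case of the Shestakov--Umirbaev inequality \cite{SU}, and we prove it in full by the method of \cite{Ku,Ve,LV}.
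Lemma~\ref{lem:peak} is a symmetric form of the case analyses in \cite[\S4]{LV} and \cite[\S3.2]{BFL}.
Peak reduction goes back to Whitehead \cite{Wh}, and the parallel between reductions and homotopies is stressed by Lamy \cite{La} for $\Tame(\C^3)$.
The one-variable alternative in Lemma~\ref{lem:block} appears, with another proof, in \cite[\S3.3]{BFL}.
Beyond textbook facts, we quote only two general criteria on cube complexes, which are stated where they are used.

Section~\ref{sec:prelim} contains the algebra, Section~\ref{sec:complex} describes the complex, and Section~\ref{sec:geometry} proves Theorem~\ref{thm:main}.
Lemma~\ref{lem:parachute} is proved in the annex.

\section{Preliminaries}\label{sec:prelim}

\subsection{The tame group}

Put $q=x_1x_4-x_2x_3$ and $A=\C[x_1,x_2,x_3,x_4]/(q-1)$.
We write an automorphism of the variety $\SL_2$ as a matrix $f=\smat{f_1}{f_2}{f_3}{f_4}\in\SL_2(A)$, the identity being $x=\smat{x_1}{x_2}{x_3}{x_4}$.
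Juxtaposition always means the product of matrices, and $\circ$ means composition.
Since $x_i\mapsto f_i$ is an automorphism of $A$, the $f_i$ have the same algebraic properties as the $x_i$.
They are linearly independent non-units, any three of them are algebraically independent, and
\begin{equation}\label{eq:charts}
A[1/f_1]=\C[f_1^{\pm1},f_2,f_3],\qquad A[1/f_3]=\C[f_1,f_3^{\pm1},f_4].
\end{equation}
For $P,Q\in A$ set $U(P)=\smat1P01$ and $L(Q)=\smat10Q1$, so that
\[
fU(P)=\mat{f_1}{f_2+f_1P}{f_3}{f_4+f_3P},\qquad
L(Q)f=\mat{f_1}{f_2}{f_3+f_1Q}{f_4+f_2Q}.
\]

The orthogonal group $\OO_4$ of $q$ consists of the maps $axb$ and their transposes $(axb)^T$, where $a,b\in\GL_2(\C)$ and $\det(ab)=1$.
The group $\TSL$ of \textbf{tame} automorphisms is generated by $\OO_4$ and the maps $xU(P)$ with $P\in\C[x_1,x_3]$.
If $f$ is tame, then so are $fU(P)$ for $P\in\C[f_1,f_3]$ and $L(Q)f$ for $Q\in\C[f_1,f_2]$.
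Transposition exchanges these two operations, so every statement about columns has a counterpart for rows, which we use freely.

\begin{lemma}\label{lem:column}
If two automorphisms $f,g$ have the same first column, then $g=fU(P)$ for some $P\in\C[f_1,f_3]$.
\end{lemma}

\begin{proof}
Let $B=\C[f_1^{\pm1},f_3]$ and $B'=\C[f_1,f_3^{\pm1}]$.
By \eqref{eq:charts}, $A[1/f_1]$ is a polynomial ring over $B$ in the variable $f_2/f_1$, and also in the variable $g_2/f_1$.
The same goes for $A[1/f_3]$ over $B'$, with $f_4/f_3$ and $g_4/f_3$.
Hence
\[
\frac{g_2}{f_1}=\lambda\frac{f_2}{f_1}+P,\qquad \frac{g_4}{f_3}=\lambda'\frac{f_4}{f_3}+P',
\]
with $\lambda\in B^*$, $P\in B$, $\lambda'\in B'^*$, $P'\in B'$.
Subtracting, and using $\det f=\det g=1$, we get
\[
\frac{1-\lambda'}{f_1f_3}=(\lambda'-\lambda)\frac{f_2}{f_1}+P'-P.
\]
As $f_2$ is transcendental over $\C(f_1,f_3)$, we have $\lambda=\lambda'\in B^*\cap B'^*=\C^*$.
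The Laurent monomial $(f_1f_3)^{-1}$ occurs in neither $P$ nor $P'$.
So $\lambda=1$ and $P=P'\in B\cap B'=\C[f_1,f_3]$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Let $f,g$ be automorphisms. If $\C[f_1]\cap\C[g_1]\neq\C$, then $g_1\in\C^*f_1$.
\end{lemma}

\begin{proof}
The element $g_1$ is algebraic over $\C(f_1)$, so it lies in $\C[f_1^{\pm1}]$ by \eqref{eq:charts}, and even in $\C[f_1]$ because $f_1$ is not a unit of $A$.
By symmetry $g_1=\alpha(f_1-c)$ with $\alpha\in\C^*$, $c\in\C$.
The surface $\{g_1=0\}$ is isomorphic to $\C^*\times\C$, whereas $\{f_1=c\}\simeq\C^2$ for $c\ne0$.
Thus $c=0$.
\end{proof}

\subsection{Degree}

The \textbf{degree} of $h\in A$ is the least ordinary degree of a polynomial representing $h$.
The associated graded ring $\bar A=\C[x_1,x_2,x_3,x_4]/(q)$ is a domain, so $\deg hh'=\deg h+\deg h'$.
For an automorphism $f$ put $d_i=\deg f_i\ge1$ and $\deg f=\max_i d_i$.
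This number does not change when $f$ is replaced by $u\circ f$ with $u\in\OO_4$.
From $f_1f_4-f_2f_3=1$ we get $d_4=d_2+d_3-d_1$, and therefore
\begin{equation}\label{eq:degree}
\deg f=\max(d_1,d_2)+\max(d_1,d_3)-d_1.
\end{equation}

\begin{lemma}\label{lem:down}
If $P\in\C[f_1,f_3]$ is non-constant and $\deg fU(P)\le\deg f$, then $0<\deg P\le d_2-d_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:degree}, $\deg(f_2+f_1P)\le\max(d_1,d_2)$.
Hence $d_1<\deg f_1P\le\max(d_1,d_2)$.
\end{proof}

\begin{lemma}[proved in the annex]\label{lem:parachute}
If some $Q\in\C[f_1,f_2]\smallsetminus\C[f_1]$ satisfies $\deg Q\le d_2-d_1$, then there is $R\in\C[f_1]$ with $\deg fU(R)<\deg f$.
\end{lemma}

\section{Square complex}\label{sec:complex}

\subsection{Definitions}

As $f$ ranges over $\TSL$, the vertices of $\Comp$ are:
\begin{itemize}
\item the lines $[f_1]=\C f_1\subset A$, said to be of \textbf{type 1};
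\item the planes $[f_1,f_2]=\C f_1+\C f_2\subset A$, of \textbf{type 2};
\item the cosets $[f]=\OO_4\circ f$, of \textbf{type 3}.
\end{itemize}
Each tame $f$ defines a Euclidean unit square $S(f)$ with consecutive vertices
\[
[f_1],\quad [f_1,f_2],\quad [f],\quad [f_1,f_3].
\]
The complex $\Comp$ is the union of these squares, cells with the same vertices being identified.
The group $\TSL$ acts on it by precomposition, transitively on squares.
A vertex $V=[f]$ of type 3 has a well-defined degree $\deg V=\deg f$.

\subsection{First properties}\label{sec:first}

Let $V=[f]$.
We identify the span of the $f_i$ with $\C^2\otimes\C^2$ by $\xi\otimes\eta\mapsto\xi^Tf\eta$.
Passing from $f$ to $afb$ changes the bases of the two factors, and transposing exchanges the factors.
So the neighbors of $V$ form two families: the planes $\xi\otimes\C^2$, or \textbf{rows}, and the planes $\C^2\otimes\eta$, or \textbf{columns}.
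We may choose the representative of $V$ so as to prescribe its first row and its two columns as planes.
We may instead choose it so that its first column is any given basis of any given neighbor.

The squares at $V$ correspond bijectively to the pairs formed by a row and a column.
The vertex of type 1 of such a square is the intersection of the pair, and we call it a \textbf{corner} of $V$.
A corner lies in exactly one row and one column, so $V$ and a corner determine the square.

A \textbf{step} is an edge path $V,v,V'$ with $V\neq V'$ of type 3.
Its \textbf{pivot} is the vertex $v$ of type~2.
A \textbf{gallery} is a concatenation of steps.
Composing $f$ on the left with a generator of $\TSL$ moves $[f]$ by at most one step, so every vertex of type 3 is joined to $[\id]$ by a gallery.
In particular $\Comp$ is connected.

\begin{lemma}\label{lem:step}
A step from $[f]$ with pivot $[f_1,f_3]$ ends at $[fU(P)]$ for some non-constant $P\in\C[f_1,f_3]$.
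The subring $\C[P]\subset A$ depends only on the unoriented step.
\end{lemma}

\begin{proof}
Represent the endpoint by an automorphism with the same first column as $f$, and apply Lemma~\ref{lem:column}.
A constant $P$ would give $[fU(P)]=[f]$.

Let $g$, $gU(P')$ be another such description of the step.
Then $g=afb$ and $gU(P')=a'fU(P)b'$ with $b,b'$ upper triangular, and we can scale $b,b'$ to have upper left entry 1.
Comparing first columns gives $a=a'$.
Hence $U(P')=b^{-1}U(P)b'$, and $P'\in\C^*P+\C$.
Reversing the step changes $P$ into $-P$.
\end{proof}

We call $\C[P]$ the \textbf{label} of the step.
Likewise, a step from $[f]$ with pivot $[f_1,f_2]$ ends at some $[L(Q)f]$ and has label $\C[Q]$.
Since a square is determined by its vertices of types 1 and 3, we obtain:

\begin{corollary}\label{cor:adjacent}
A square other than $S(f)$ which contains $[f_1]$ and $[f_1,f_3]$ has the form $S(fU(P))$ with $P\in\C[f_1,f_3]\smallsetminus\C$.
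One which contains $[f_1]$ and $[f_1,f_2]$ has the form $S(L(Q)f)$ with $Q\in\C[f_1,f_2]\smallsetminus\C$.
\end{corollary}

\begin{figure}[ht]
\[
\xymatrix@R=1.5pc@C=1.5pc{
{[f]}\ar@{-}[r]\ar@{-}[d] & {[f_1,f_3]}\ar@{-}[r]\ar@{-}[d] & {[fU(P)]}\ar@{-}[d]\\
{[f_1,f_2]}\ar@{-}[r]\ar@{-}[d] & {[f_1]}\ar@{-}[r]\ar@{-}[d] & {[f_1,f_2+f_1P]}\ar@{-}[d]\\
{[L(Q)f]}\ar@{-}[r] & {[f_1,f_3+f_1Q]}\ar@{-}[r] & {[L(Q)fU(P)]}
}
\]
\caption{Four squares around $[f_1]$.}\label{fig:block}
\end{figure}

\begin{lemma}\label{lem:commute}
Let $f$ be tame, $P\in\C[f_1,f_3]$ and $Q\in\C[f_1,f_2]$.
If $P$ or $Q$ lies in $\C[f_1]$, then the four squares of Figure~\ref{fig:block} belong to $\Comp$, and
\begin{equation}\label{eq:modular}
\deg f+\deg L(Q)fU(P)=\deg fU(P)+\deg L(Q)f.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $L(Q)fU(P)=\smat{f_1}{f_2+f_1P}{f_3+f_1Q}{*}$ is tame, as one sees by performing last the operation whose polynomial lies in $\C[f_1]$.
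The squares are those defined by the four automorphisms in the figure, and \eqref{eq:modular} follows from \eqref{eq:degree}.
\end{proof}

\section{Geometry of the complex}\label{sec:geometry}

\subsection{Links of vertices}

The link of a vertex is the graph whose vertices are its neighbors and whose edges are the squares containing it.

\begin{proposition}\label{pro:links}
No link contains a cycle of length less than $4$.
\end{proposition}

\begin{proof}
At a vertex of type 3 the link is bipartite between rows and columns.
At a vertex of type 2 it is bipartite between types 1 and 3.
Neither has multiple edges, by \S\ref{sec:first}.

At a vertex of type 1, consider an edge $S(f)$ of the link, with ends $[f_1,f_3]$ and $[f_1,f_2]$.
By Corollary~\ref{cor:adjacent}, any other edge at the first end leads to some $[f_1,f_2+f_1P]$, and any other edge at the second end leads to some $[f_1,f_3+f_1Q]$, with $P,Q$ non-constant.
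These four planes of the polynomial ring $\C[f_1,f_2,f_3]$ are pairwise distinct.
So $S(f)$ lies on no cycle of length 1, 2 or 3.
\end{proof}

\subsection{Simple connectedness}

We say that a step from $V$ to $V'$ is \textbf{non-increasing} if $\deg V'\le\deg V$.
Homotopies of paths fix the endpoints.

\begin{lemma}\label{lem:pivot}
Suppose that a column $v$ of $V$ is the pivot of a non-increasing step from $V$. Then:
\begin{enumerate}
\item no other column of $V$ has this property;
\item every corner $[t]$ of $V$ with $\deg t=1$ lies in $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:down}, $\deg f_1<\deg f_2$ for every representative $f$ of $V$ with $v=[f_1,f_3]$.
Any other column can be taken as $[f_2,f_4]$.
If it had the same property, the representative $\smat{f_2}{-f_1}{f_4}{-f_3}$ would give $\deg f_2<\deg f_1$.
Any corner outside $v$ can be taken as $[f_2]$, and so has degree at least 2.
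\end{proof}

A \textbf{peak} is a gallery of two steps, from $V'$ to $V$ to $V''$, such that $\deg V'\le\deg V$ and $\deg V''\le\deg V$, with at least one inequality strict.

\begin{lemma}\label{lem:peak}
Such a peak is homotopic to a gallery with at most two intermediate vertices of type 3, each of degree less than $\deg V$.
\end{lemma}

\begin{proof}
If the two pivots coincide, we simply omit $V$.
Otherwise, by Lemma~\ref{lem:pivot}(1), one is a column and the other a row.
So we can write
\[
V=[f],\qquad V'=[fU(P)],\qquad V''=[L(Q)f],
\]
with pivots $[f_1,f_3]$ and $[f_1,f_2]$, and with $P\in\C[f_1,f_3]$ and $Q\in\C[f_1,f_2]$ non-constant.
After transposing $f$ and reversing the path if necessary, we have $d_3\le d_2$.
Lemma~\ref{lem:down} for rows then gives
\[
\deg Q\le d_3-d_1\le d_2-d_1.
\]
If $Q\in\C[f_1]$, put $R=P$.
If not, let $R\in\C[f_1]$ be given by Lemma~\ref{lem:parachute}.
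Accordingly, $W=[fU(R)]$ equals $V'$ or has degree less than $\deg V$.
In both cases $\deg W+\deg V''<2\deg V$, and Lemma~\ref{lem:commute} applies to $R$ and $Q$.
By \eqref{eq:modular}, the vertex $W'=[L(Q)fU(R)]$ has degree less than $\deg V$.

Since $V'$, $W$ and $V$ are all adjacent to $[f_1,f_3]$, we can insert $W$ between $V'$ and $V$.
We then push the path through $W,V,V''$ across the four squares of Lemma~\ref{lem:commute}, to the path through $W,W',V''$.
After deleting backtracks, the path through $V',W,W',V''$ is the required gallery.
\end{proof}

\begin{proposition}\label{pro:increasing}
Every gallery starting at $[\id]$ is homotopic to a gallery along which the degree is strictly increasing.
\end{proposition}

\begin{proof}
In the homotopy class, choose a gallery whose vertices $V_0,\dots,V_n$ of type 3 minimize $\sum_i3^{\deg V_i}$.
By Lemma~\ref{lem:peak} it contains no peak.
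Its first step, if any, increases the degree by Lemma~\ref{lem:pivot}(2), since a plane cannot contain all four $x_i$.
So the earliest non-increasing step, if there were one, would form a peak with the preceding step.
\end{proof}

Read backwards, such a gallery is a sequence of reductions of a tame automorphism to an element of $\OO_4$.

\begin{corollary}\label{cor:connected}
The link of a vertex of type 1 is connected.
\end{corollary}

\begin{proof}
By transitivity we may take the vertex to be $[x_1]$.
Every vertex of its link lies on an edge, and the edges correspond to the vertices $V$ having $[x_1]$ as a corner.
If such a $V$ is not $[\id]$, Proposition~\ref{pro:increasing} provides a step $V,v,V'$ with $\deg V'<\deg V$.
By Lemma~\ref{lem:pivot}(2) we have $x_1\in v$.
So $[x_1]$ is a corner of $V'$, and the edges of the link given by $V$ and $V'$ meet at $v$.
By induction on the degree, every edge is connected to $S(\id)$.
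\end{proof}

\begin{corollary}
The complex $\Comp$ is simply connected and $\CAT(0)$.
\end{corollary}

\begin{proof}
Consider an edge loop based at $[\id]$.
By Corollary~\ref{cor:connected}, we can push it off each vertex of type 1 across a chain of squares.
After deleting backtracks it becomes a gallery.
This gallery is homotopic to a closed gallery with strictly increasing degree, which must be constant.
So $\Comp$ is simply connected.

By Gromov's criterion \cite[II.5.4 and II.5.6]{BH}, a simply connected square complex whose links have no cycle of length less than 4 is $\CAT(0)$.
We conclude by Proposition~\ref{pro:links}.
\end{proof}

\subsection{Hyperbolicity}

An $m\times n$ \textbf{grid} is a subcomplex isomorphic to $[0,m]\times[0,n]$ tiled by unit squares.
A \textbf{block} is a $2\times2$ grid whose center has type 1.
The four sides of a block are steps, so they have labels.

\begin{lemma}\label{lem:block}
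In a block with center $[t]$, opposite sides have the same label, and at least one of the two labels is contained in $\C[t]$.
\end{lemma}

\begin{proof}
Let $S(f)$ be one of the four squares, so that $[t]=[f_1]$.
By Corollary~\ref{cor:adjacent}, the two squares next to it are $S(fU(P))$ and $S(L(Q)f)$, and the last one is $S(L(Q')fU(P))$, where
\[
P\in\C[f_1,f_3],\qquad Q\in\C[f_1,f_2],\qquad Q'\in\C[f_1,f_2+f_1P].
\]
The block closes up, so $[f_1,f_3+f_1Q']=[f_1,f_3+f_1Q]$.
In the polynomial ring $\C[f_1,f_2,f_3]$ this forces $Q'-Q\in\C$, and we may take $Q'=Q$.
The block is thus the one of Figure~\ref{fig:block}.
Its horizontal sides have label $\C[P]$, and its vertical sides have label $\C[Q]$.

If $P\notin\C[f_1]$, then $P$ involves the variable $f_3$, and so does every element of $\C[f_1,f_2+f_1P]\smallsetminus\C[f_1]$.
Since $Q'=Q$ does not involve $f_3$, we get $Q\in\C[f_1]$.
\end{proof}

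\begin{proposition}\label{pro:nogrid}
There is no $5\times7$ grid in $\Comp$.
\end{proposition}

\begin{proof}
Around each square the types read $1,2,3,2$, so in a grid they repeat with period 2 in both directions.
A $5\times7$ grid therefore contains a $2\times3$ array of blocks.
By Lemma~\ref{lem:block}, the sides of these six blocks carry at most $2+3=5$ labels, one for each horizontal or vertical strip of blocks.
For each of the six centers $[t]$, one of these labels is contained in $\C[t]$.
So some label lies in $\C[t]\cap\C[t']$ for two distinct centers $[t]$ and $[t']$.
This contradicts Lemma~\ref{lem:disjoint}.
\end{proof}

The next statement completes the proof of Theorem~\ref{thm:main}.

\begin{corollary}
The space $\Comp$ is Gromov hyperbolic.
\end{corollary}

\begin{proof}
A $\CAT(0)$ cube complex, locally finite or not, is hyperbolic for the $\ell^1$ metric if and only if $\min(m,n)$ is bounded over all combinatorial isometric embeddings of rectangles $[0,m]\times[0,n]$; see \cite[Corollary~5]{CDEHV} or \cite[Theorem~3.1]{Ge}.
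Proposition~\ref{pro:nogrid} gives $\min(m,n)\le6$.
On a square complex the $\ell^1$ and Euclidean length metrics are bi-Lipschitz equivalent, so the latter is hyperbolic too \cite[III.H.1.9]{BH}.
\end{proof}

\section*{Annex}

\begin{proof}[Proof of Lemma~\ref{lem:parachute}]
We first bound the effect of a derivative on the degree.
Since $f_1,f_2$ are algebraically independent in $A$, the differentials of $q$ and of representatives of $f_1,f_2$ are linearly independent at a general point of $\SL_2$.
Fix $j$ such that $dx_j$ completes them to a basis there.
For $h,h'\in A$, let $\{h,h'\}\in A$ be the class of the Jacobian determinant of $(q,h,h',x_j)$.
This does not depend on the representatives, because the determinant is a derivation in $h$ and in $h'$ which kills $q$.
We have $\{f_1,f_2\}\neq0$ and $\deg\{h,h'\}\le\deg h+\deg h'-1$.
For a nonzero $G\in\C[X,Y]$, the chain rule reads $\{f_1,G(f_1,f_2)\}=\partial_YG(f_1,f_2)\,\{f_1,f_2\}$, whence
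\begin{equation}\label{eq:derivative}
\deg\partial_YG(f_1,f_2)<\deg G(f_1,f_2)+d_1.
\end{equation}

Now write $Q=F(f_1,f_2)$.
As $Q$ is non-constant, the hypothesis gives $d_1<d_2$.
Give $X,Y$ the weights $d_1,d_2$, and let $F^+$ be the part of $F$ of highest weight $w$.
Since $F$ involves $Y$, we have $w\ge d_2$.
Let $\bar f_1,\bar f_2\in\bar A$ be the leading forms of $f_1,f_2$, and let $k\ge0$ be the multiplicity of $\bar f_2$ as a root of the nonzero polynomial $F^+(\bar f_1,Y)$.
Then $\partial_Y^kF^+(\bar f_1,\bar f_2)\neq0$, which means that
\[
\deg\partial_Y^kF(f_1,f_2)=w-kd_2.
\]
Since $\deg Q<d_2\le w$, we have $k\ge1$.
Applying \eqref{eq:derivative} $k$ times, we find
\[
w-kd_2<\deg Q+kd_1\le d_2+(k-1)d_1\le kd_2.
\]
So $F^+(\bar f_1,Y)$ has degree less than $2k$ in $Y$.
It is divisible by the $k$-th power of the minimal polynomial of $\bar f_2$ over $\C(\bar f_1)$, which must therefore have degree 1.
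Thus $\bar f_2\in\C(\bar f_1)$, and by homogeneity $\bar f_2=c\bar f_1^{\,r}$ for some $c\in\C^*$ and some integer $r=d_2/d_1\ge2$.

Put $R=-cf_1^{r-1}$.
Then $\deg(f_2+f_1R)<d_2$, and \eqref{eq:degree} gives $\deg fU(R)<\deg f$.
\end{proof}

\end{document}
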